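\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{A short proof of the sup norm bound on $\PGL_n$ in depth aspect}
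\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hu's sub-local bound for the sup norm, on a compact set, of an automorphic form on $\PGL_n$ which is ramified at one place and is a minimal vector there. The proof needs no trace formula, no Satake transform and no global \'etale algebra. It works over any number field, and it raises the saving in the exponent of the conductor from $1/(8n^3)$ to $1/(16n)$, up to a logarithm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Sup norm problem}
Iwaniec and Sarnak \cite{IS} showed that Hecke operators can improve the local bound for the sup norm of an automorphic form by a power. In higher rank this was done in the eigenvalue aspect by Blomer--Maga \cite{BM4,BMn} and Marshall \cite{Ma}, and in the depth aspect by Hu \cite{Hu}. The purpose of this note is to prove Hu's theorem by more elementary means.

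Let $\F$ be a number field, $v$ a place above a prime $p$, and $n\geq 2$. Let $\pi$ be an automorphic representation of $\PGL_n(\A)$ with bounded archimedean parameter, unramified outside $v$, and let $C(\pi)$ be the norm of its finite conductor. Suppose that $\pi_v$ has generic induction datum (Definition \ref{def:generic}). Let $F\in\pi$ be an $L^2$-normalised form which is a minimal vector at $v$ (Definition \ref{def:minimal}) and is spherical at all other places. The local bound on compact sets is then $C(\pi)^{(n-1)/4}$.

\begin{theo}\label{thm:main}
For $F$ as above and any compact set $\Omega\subset\PGL_n(\A)$,
\begin{equation}\label{eq:main}
\sup_{g\in\Omega}|F(g)|\ll_{\Omega,n,p} C(\pi)^{\frac{n-1}{4}-\frac{1}{16n}}\,(\log C(\pi))^{1/2}.
\end{equation}
In particular $\sup_{g\in\Omega}|F(g)|\ll_{\Omega,n,p} C(\pi)^{\frac{n-1}{4}-\frac{1}{8n^3}}$.
\end{theo}

The last assertion is \cite[Theorem 1.1]{Hu}. As there, the field, the bound on the archimedean parameter and the constant in Definition \ref{def:generic} are regarded as fixed.

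The idea is that a large value of $F$ at $g$ forces $F$ to have large mass on the Hecke translates of a small neighbourhood of $g$. These translates hardly overlap, and the total mass is $1$.

\subsection{Minimal vector}
We use one property of the minimal vector, which can be read off from its definition: $|F|$ is right invariant under a group
\[
K'=1+\varpi O_\LL+\varpi^rM_n(O_v),\qquad q^{2nr}\asymp C(\pi).
\]
Here $\varpi$ is a uniformiser at $v$, $q$ is the size of the residue field, and $\LL\subset M_n(\F_v)$ is a product of fields of total degree $n$. This has two consequences.
\begin{enumerate}
\item[(I)] The volume of $K'$ is $\gg C(\pi)^{-(n-1)/2}$, which gives the local bound.
\item[(II)] Rational matrices of small height in a bounded conjugate of $K'$ commute, and only the identity among them is unipotent. This controls the overlaps.
\end{enumerate}
Intertwining, uniqueness and matrix coefficients of minimal vectors play no part.

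\subsection{Comparison}
For $n=2$ stronger bounds are known for certain supercuspidal families over $\Q$, see \cite{HNS} and, for compact quotients, \cite{Sa}. For general $n$ the only earlier proof we know is that of \cite{Hu}. Ours differs from it in three places.

\emph{The amplifier.} Hu imports the amplifier of \cite[\S4]{BM4}, which has $n$ operators at each prime. Both the lower bound for their eigenvalues and the expansion of their products rest on the Satake transform. We use two operators, related by an identity that is proved by counting lattices (Lemma \ref{lem:hecke}). Ricotta \cite{Ri} builds an amplifier on the same identity, and his main task is to expand the square of the second operator into six double cosets. We need no such expansion. The number of Hecke returns is bounded even when the two primes coincide, so there we can bound each overlap trivially.

\emph{The analytic step.} The amplified pre-trace inequality, quoted in \cite{Hu}, is replaced by a mean value inequality and one application of Cauchy--Schwarz (Lemma \ref{lem:amplified}).

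\emph{The count.} Hu shows that the returns commute, places them in a global \'etale algebra, maps them to tuples of ideals, and bounds the image and the fibres of that map separately. We keep the first step and replace the others by one injection: a return is determined by the absolute values of the ratios of its eigenvalues at the two amplifying primes (Lemma \ref{lem:count}). The count in \cite[\S4]{Hu} is written over $\Z$. Ours is invariant under scaling, so the class group and the units of $\F$ never appear. We also exclude unipotent returns, a point left implicit in \cite{Hu} in passing from commuting to diagonalisable matrices.

The better exponent is a by-product. Our operators have smaller height, and we use $\gamma\gamma'-\gamma'\gamma$ instead of the group commutator. This allows primes of size $C(\pi)^{1/(8n)}$ instead of $C(\pi)^{1/(4n^3)}$.

From \cite{Hu} we take only definitions. Beyond basic facts, we quote the conductor formula for $\pi_v$, Harish-Chandra's integral for spherical functions and the prime ideal theorem.

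\subsection{Further possible generalisations}
Genericity serves only to produce $K'$ and to compare $r$ with the conductor. So the bound \eqref{eq:final}, stated in terms of $r$, holds for any $\pi_v$ and any local vector on which such a group acts by a character. If $O_\LL$ is replaced by an order in a non-abelian Levi subalgebra, the returns need not commute and our count does not apply.

\subsection{Acknowledgement}
The use of minimal vectors on $\GL_n$ for this problem, the commutativity of the returns, and the idea of sorting returns by their factorisation at the amplifying primes are Hu's \cite{Hu}. Related diophantine arguments near a real torus appear in Bourgain--Lindenstrauss \cite{BL} and Silberman--Venkatesh \cite{SV}. Spreading mass over Hecke translates goes back to Rudnick--Sarnak \cite{RS} and to \cite{BL}, and Lemma \ref{lem:amplified} is a pointwise variant of \cite[\S3]{SV}. Positivity also replaces the spectral expansion in \cite{BHMM}. The identity \eqref{eq:hecke} is classical, and was made into an amplifier in \cite{IS} for $n=2$, in \cite{HRR} for $n=3$ and in \cite{Ri} in general. The argument with algebraic integers in Lemma \ref{lem:count} is of Kronecker's type.

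\section{Preliminary notations and results}
Let $G=\PGL_n$ and $X=G(\F)\backslash G(\A)$. The absolute values $|\cdot|_w$ of $\F$ have their usual normalisation, for which the product formula holds. At a finite place $w$ we write $O_w$, $\varpi_w$, $q_w$ for the integers, a uniformiser and the size of the residue field, and $K_w$ for the image of $\GL_n(O_w)$ in $G(\F_w)$. We fix a product Haar measure on $G(\A)$ with $\Vol(K_w)=1$, and give $X$ the quotient measure. Implied constants may depend on $\Omega$, $n$, $p$ and the fixed data listed after Theorem \ref{thm:main}.

For $x\in M_n(\F_w)$ put $\|x\|_w=\max_{i,j}|x_{ij}|_w$ if $w$ is finite, and $\|x\|_w=\|x\|_{\op}^{[\F_w:\R]}$ if $w$ is archimedean, where $\|\cdot\|_{\op}$ is the operator norm. These functions are submultiplicative, and they bound the absolute values of all entries and eigenvalues of $x$. Moreover
\begin{equation}\label{eq:triangle}
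\|x-y\|_w\leq\max(\|x\|_w,\|y\|_w)
\end{equation}
at finite places, and the same holds with a factor $4$ at archimedean places. For $x\in M_n(\A)$ put $\|x\|=\prod_w\|x_w\|_w$. For invertible $x$ put
\[
\hgt_w(x)=\|x\|_w\,|\det x|_w^{-1/n}.
\]
This is a submultiplicative function on $G(\F_w)$, equal to $1$ on $K_w$.

\begin{lem}\label{lem:gap}
If $g\in\Omega$ and $z\in M_n(\F)$ is nonzero, then $\|g^{-1}zg\|\gg1$.
\end{lem}
\begin{proof}
The product formula for a nonzero entry gives $1\leq\|z\|\leq\|g\|\,\|g^{-1}\|\,\|g^{-1}zg\|$. The function $\|g\|\,\|g^{-1}\|$ is well defined and continuous on $G(\A)$, hence bounded on $\Omega$.
\end{proof}

Let $\ell\neq v$ be a finite place and $H\subset G(\F_\ell)$ a double coset of $K_\ell$. As $F$ is spherical at $\ell$, there is a number $\lambda(H)$ such that
\begin{equation}\label{eq:eigen}
\sum_{h\in H/K_\ell}F(xh)=\lambda(H)F(x),\qquad x\in G(\A).
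\end{equation}
Taking adjoints in $L^2(X)$ gives $\lambda(H^{-1})=\overline{\lambda(H)}$.

\begin{lem}\label{lem:hecke}
There is a double coset $H_\ell$, made up of $D_\ell\geq q_\ell$ cosets of $K_\ell$, such that
\[
|\lambda(H_\ell)|\geq\tfrac12D_\ell^{1/2}\qquad\text{and}\qquad \hgt_\ell(h^{\pm1})\leq q_\ell\quad\text{for all }h\in H_\ell.
\]
\end{lem}
\begin{proof}
Let $A$ and $B$ be the double cosets of $\diag(\varpi_\ell,1,\dots,1)$ and $\diag(\varpi_\ell,1,\dots,1,\varpi_\ell^{-1})$. Both satisfy the height condition. The cosets in $A$ correspond to the $d=1+q_\ell+\dots+q_\ell^{n-1}$ sublattices of index $q_\ell$ in $\Lambda=O_\ell^n$. Those in $B$ correspond to the lattices $\Lambda'$ such that $\Lambda\cap\Lambda'$ has index $q_\ell$ in both $\Lambda$ and $\Lambda'$.

Pass from $\Lambda$ to a sublattice of index $q_\ell$, and then to a lattice containing that one with index $q_\ell$. Of these $d^2$ paths, $d$ return to $\Lambda$. The others reach each $\Lambda'$ exactly once, because the middle lattice must be $\Lambda\cap\Lambda'$. So $B$ has $d^2-d$ cosets, and
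\begin{equation}\label{eq:hecke}
|\lambda(A)|^2=d+\lambda(B).
\end{equation}
If $|\lambda(A)|^2\geq d/2$, take $H_\ell=A$. Otherwise $|\lambda(B)|\geq d/2$, and we take $H_\ell=B$.
\end{proof}

\section{Minimal vector}
Everything in this section takes place at $v$. We write $O=O_v$, $\varpi=\varpi_v$ and $q=q_v$.

\subsection{Generic induction datum and minimal vector}
We recall the definitions of \cite[\S3]{Hu} in as much detail as we need. Let $n=n_1+\dots+n_k$. For each $i$ let $\mathfrak{A}_i\subset M_{n_i}(O)$ be the standard principal order of period $e_i$, formed by the matrices that are block upper triangular modulo $\varpi$ with $e_i$ diagonal blocks of equal size. Let $\BB_i$ be its radical. Let $\beta_i\in\BB_i^{-j_i}\setminus\BB_i^{1-j_i}$, with $j_i>0$, generate a field $\LL_i$ of degree $n_i$ such that $\LL_i^*$ normalises $\mathfrak{A}_i$. Then (see \cite[\S\S1.1--1.2]{BK})
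\begin{equation}\label{eq:orders}
O_{\LL_i}\subset\mathfrak{A}_i,\qquad \varpi M_{n_i}(O)\subset\BB_i,\qquad \BB_i^{e_i}=\varpi\mathfrak{A}_i.
\end{equation}
Suppose that $\beta_i$ is minimal in the sense of \cite{BK}, and let $\sigma_i$ be a supercuspidal representation of $\GL_{n_i}(\F_v)$ attached to it. Its normalised depth is $c_i=j_i/e_i$. Put $c=\lceil\max_ic_i\rceil$.

\begin{defn}\label{def:generic}
The representation $\pi_v$ has \emph{generic induction datum} if it is parabolically induced from such a $\sigma_1\otimes\dots\otimes\sigma_k$, no two $\sigma_i$ are unramified twists of each other, and $c_i=c+O(1)$ for all $i$. The supercuspidal case is $k=1$.
\end{defn}

Let $U_{\LL_i}(1)$ be the group of principal units of $\LL_i$. The construction of $\sigma_i$ provides a compact open subgroup
\[
B_i^1\supset U_{\LL_i}(1)\bigl(1+\BB_i^{\lfloor j_i/2\rfloor+1}\bigr)
\]
and a character $\tilde\theta_i$ of $B_i^1$, whose precise form will not matter. Let $K_\pi$ be the group of block matrices whose diagonal blocks $b_i$ lie in $B_i^1$, and whose entries above and below these blocks lie in $\varpi^{\lfloor(c+1)/2\rfloor}O$ and $\varpi^{\lceil(c+1)/2\rceil}O$ respectively.

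\begin{defn}\label{def:minimal}
A \emph{minimal vector} is a nonzero $\varphi_0\in\pi_v$ on which $K_\pi$ acts through the character $\prod_i\tilde\theta_i(b_i)$.
\end{defn}

In particular $|F|$ is right $K_\pi$-invariant.

\begin{rem}
In \cite{Hu} the translates $\pi_v(h)\varphi_0$ are also called minimal vectors, and the bound is proved with $K_\pi$ in the position above. We follow this convention. Translating by $h$ amounts to replacing $\Omega$ by $\Omega h$, so the theorem holds uniformly for $h$ in any fixed compact set.
\end{rem}

\subsection{Volume and finite conductor}
Embed $\LL=\prod_i\LL_i$ block diagonally in $M_n(\F_v)$. By \eqref{eq:orders} the order $\LL\cap M_n(O)$ contains the maximal order $O_\LL=\prod_iO_{\LL_i}$, so
\begin{equation}\label{eq:optimal}
\LL\cap M_n(O)=O_\LL.
\end{equation}
Put $r=\lceil c/2\rceil+1$ and define the group
\[
K'=(1+\varpi O_\LL)(1+\varpi^rM_n(O))=1+\varpi O_\LL+\varpi^rM_n(O).
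\]

\begin{lem}\label{lem:volume}
We have $K'\subset K_\pi$, $[\GL_n(O):K']\ll q^{(n^2-n)r}$ and $C(\pi)\asymp q^{2nr}$.
\end{lem}
\begin{proof}
By \eqref{eq:orders}, $\varpi^rM_{n_i}(O)\subset\BB_i^{e_i(r-1)+1}$. Since $e_i(r-1)\geq j_i/2$, the diagonal blocks of an element of $K'$ lie in the groups $B_i^1$. As $r\geq\lceil(c+1)/2\rceil$, the inclusion follows.

By \eqref{eq:optimal} the reduction of $K'$ modulo $\varpi^r$ has $q^{n(r-1)}$ elements, while that of $\GL_n(O)$ has at most $q^{n^2r}$. This bounds the index.

The conductor exponent of $\sigma_i$ is $n_i(1+c_i)$ \cite{Bu,BHK}, and conductor exponents add under irreducible parabolic induction \cite[\S3]{GJ}. So the exponent of $\pi_v$ is $nc+O(1)=2nr+O(1)$.
\end{proof}

\subsection{Concentration around torus}
\begin{lem}\label{lem:torus}
Let $x,y\in\F_v^*K'$.
\begin{enumerate}
\item We have $\|xy-yx\|_v\leq q^{-r}\|x\|_v\|y\|_v$.
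\item If $x$ is unipotent, then $\|x-1\|_v\leq q^{n-r}\|x\|_v$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), scale $x$ and $y$ into $K'$, which is commutative modulo $\varpi^r$.

In (2), $\det x=1$ forces $x\in O^*K'$. So $\|x\|_v=1$, and $x-1\equiv t \pmod{\varpi^r}$ for some $t\in O_\LL$. It suffices to show that $t\in\varpi^{r-n}O_\LL$. If not, write $t=\varpi^at_0$ with $a<r-n$ and $t_0\in O_\LL\setminus\varpi O_\LL$. Then $t_0$ is congruent modulo $\varpi^n$ to the nilpotent matrix $\varpi^{-a}(x-1)$, so $t_0^n\in\varpi^nM_n(O)$. By \eqref{eq:optimal}, $(t_0/\varpi)^n\in O_\LL$. Hence $t_0/\varpi\in O_\LL$, a contradiction.
\end{proof}

\section{Proof of the main result}
\subsection{Amplified mean value inequality}
Let $0<\epsilon\leq1/20$. Define a neighbourhood $U=\prod_wU_w$ of the identity in $G(\A)$, where $U_w$ is
\begin{enumerate}
\item the image of $\{u\in\GL_n(\F_w):\|u-1\|_{\op}<\epsilon,\ \|u^{-1}-1\|_{\op}<\epsilon\}$ if $w$ is archimedean;
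\item the image of $K'$ if $w=v$;
\item $K_w$ otherwise.
\end{enumerate}
Write $V=\Vol(U)$ and $U_\infty=\prod_{w\mid\infty}U_w$.

\begin{lem}\label{lem:mean}
If $\epsilon$ is small enough in terms of the bound on the archimedean parameter, then
\[
V|F(x)|\leq2\int_{xU}|F|\qquad\text{for all }x\in G(\A).
\]
\end{lem}
\begin{proof}
The set $U_\infty$ is stable under conjugation by the standard maximal compact subgroup. Averaging over it therefore preserves the spherical line of $\pi_\infty$, and
\[
\int_{U_\infty}F(xu)\,du=F(x)\int_{U_\infty}\phi(u)\,du,
\]
where $\phi(u)=\langle\pi(u)F,F\rangle$ is the spherical function of $\pi_\infty$. By Harish-Chandra's integral formula \cite[Ch.~IV, Theorem 4.3]{He}, $\phi(u)$ is jointly continuous in $u$ and the parameter. Since $\phi(1)=1$ and the parameter is bounded, $|\phi-1|\leq1/2$ on $U_\infty$ for small $\epsilon$. Finally, $|F|$ is right invariant under the finite part of $U$ by Lemma \ref{lem:volume}.
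\end{proof}

Fix such an $\epsilon$. Then Lemma \ref{lem:volume} gives
\begin{equation}\label{eq:V}
V\gg q^{-(n^2-n)r}.
\end{equation}
Let $g\in\Omega$ and $N\geq1$, and let $\PP$ be the set of finite places $\ell\neq v$ with $N\leq q_\ell\leq2N$. For $\ell,\ell'\in\PP$, and with $H_\ell$ as in Lemma \ref{lem:hecke}, put
\[
E_\ell=H_\ell\times\prod_{w\neq\ell}U_w=\bigsqcup_{h\in H_\ell/K_\ell}hU,
\qquad
S(\ell,\ell')=\{\gamma\in G(\F):g^{-1}\gamma g\in E_\ell E_{\ell'}^{-1}\}.
\]
The elements of $S(\ell,\ell')$ are the \emph{Hecke returns}.

\begin{lem}\label{lem:amplified}
We have
\[
V\,|\PP|^2\,|F(g)|^2\leq16\Bigl(\sum_{\ell}|S(\ell,\ell)|+\frac1N\sum_{\ell\neq\ell'}|S(\ell,\ell')|\Bigr).
\]
\end{lem}
\begin{proof}
Take $H=H_\ell$ and $x=g$ in \eqref{eq:eigen}, and apply Lemma \ref{lem:mean} to each term on the left. By Lemma \ref{lem:hecke} we get
\[
V|F(g)|\leq4D_\ell^{-1/2}\int_{gE_\ell}|F|.
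\]
Define $\Psi(x)=\sum_{\ell\in\PP}D_\ell^{-1/2}\sum_{\gamma\in G(\F)}\mathbf{1}_{gE_\ell}(\gamma x)$, a function on $X$. Summing over $\ell$ and using Cauchy--Schwarz,
\[
V\,|\PP|\,|F(g)|\leq4\int_X|F|\,\Psi\leq4\Bigl(\int_X\Psi^2\Bigr)^{1/2}.
\]
Unfolding gives
\[
\int_X\Psi^2=\sum_{\ell,\ell'}(D_\ell D_{\ell'})^{-1/2}\sum_{\gamma\in S(\ell,\ell')}\Vol(gE_\ell\cap\gamma gE_{\ell'}).
\]
If $\ell=\ell'$, each volume is at most $\Vol(E_\ell)=D_\ell V$. If $\ell\neq\ell'$, it is at most $V$, since at every place $w$ one of the two product sets has a translate of $U_w$ as its factor. As $D_\ell\geq N$ for all $\ell\in\PP$, the lemma follows.
\end{proof}

\subsection{Estimate for Hecke return}
\begin{lem}\label{lem:count}
There is a constant $\kappa>0$, depending only on $\F,n,p,\Omega$, such that if $N\leq\kappa q^{r/4}$, then $|S(\ell,\ell')|\ll_n1$ for all $\ell,\ell'\in\PP$, equal or not.
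\end{lem}
\begin{proof}
Represent the elements of $S(\ell,\ell')$ by matrices in $\GL_n(\F)$. Let $\gamma,\gamma'$ be two of them, and put $x=g^{-1}\gamma g$ and $x'=g^{-1}\gamma'g$. Then $x_v\in\F_v^*K'$. The product formula for $\det\gamma$ and the height bound in Lemma \ref{lem:hecke} give
\begin{equation}\label{eq:height}
\|x^{\pm1}\|=\prod_w\hgt_w(x^{\pm1})\ll q_\ell q_{\ell'}\ll N^2,
\end{equation}
whichever representative is chosen. The same holds for $x'$.

\emph{The returns commute.} By Lemma \ref{lem:torus}(1) at $v$ and \eqref{eq:triangle} elsewhere,
\[
\|xx'-x'x\|\ll q^{-r}\|x\|\,\|x'\|\ll q^{-r}N^4\leq\kappa^4.
\]
For small $\kappa$, Lemma \ref{lem:gap} gives $\gamma\gamma'=\gamma'\gamma$. So all the returns can be made upper triangular in one basis of $\overline{\F}^n$. Call the diagonal entries $\chi_1(\gamma),\dots,\chi_n(\gamma)$.

Fix an extension of $|\cdot|_w$ to $\overline{\F}$ for each finite $w$, and define
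\[
\nu(\gamma)=\bigl(|\chi_i(\gamma)/\chi_1(\gamma)|_w\bigr)_{1\leq i\leq n,\ w\in\{\ell,\ell'\}}.
\]
Each coordinate is an integral power of $q_w^{1/n!}$, because eigenvalues have degree at most $n$. It lies between $q_w^{-4}$ and $q_w^4$, because any ratio of eigenvalues is bounded by $\|x\|_w\|x^{-1}\|_w=\hgt_w(x)\hgt_w(x^{-1})\leq q_w^4$. So $\nu$ takes at most $(8\cdot n!+1)^{2n}$ values, and it remains to prove the following.

\emph{The map $\nu$ is injective.} Suppose $\nu(\gamma)=\nu(\gamma')$. Put $\delta=\gamma^{-1}\gamma'$ and $y=g^{-1}\delta g=x^{-1}x'$. The eigenvalues of $\delta$ are the numbers $\chi_i(\gamma')/\chi_i(\gamma)$. Let $\alpha$ be any ratio of two of them.

We have $|\alpha|_w=1$ at every finite $w$. For $w\in\{\ell,\ell'\}$ this is our assumption, and otherwise it holds because $y_w\in\F_w^*\GL_n(O_w)$. The set of ratios is stable under $\Gal(\overline{\F}/\F)$, so the same is true for every extension of $|\cdot|_w$. Thus $\alpha$ is an algebraic integer.

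At an archimedean place, $y_w$ is a scalar times a product of four matrices within $\epsilon$ of the identity. The eigenvalues of that product are within $(1+\epsilon)^4-1<1/3$ of $1$, so their ratios are at distance less than $1$ from $1$. Hence every complex conjugate of the algebraic integer $\alpha-1$ has modulus less than $1$. Its norm to $\Q$ must vanish, so $\alpha=1$.

Therefore $\delta$ has the single eigenvalue $\Tr(\delta)/n\in\F^*$, and after rescaling $\gamma'$ it is unipotent. Then $\|y\|_w\geq1$ for all $w$. By Lemma \ref{lem:torus}(2) at $v$, \eqref{eq:triangle} elsewhere, and \eqref{eq:height},
\[
\|y-1\|\ll q^{-r}\|y\|\leq q^{-r}\|x^{-1}\|\,\|x'\|\ll\kappa^4.
\]
For small $\kappa$, Lemma \ref{lem:gap} gives $\delta=1$. So $\gamma=\gamma'$ in $G(\F)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take $N=\kappa q^{r/4}$. If $N$ exceeds a suitable constant, the prime ideal theorem gives $|\PP|\gg N/\log N$. Lemmas \ref{lem:amplified} and \ref{lem:count}, together with \eqref{eq:V}, then give
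\begin{equation}\label{eq:final}
|F(g)|^2\ll\frac1V\Bigl(\frac1{|\PP|}+\frac1N\Bigr)\ll\frac{\log N}{VN}\ll r\,q^{(n^2-n)r-r/4}.
\end{equation}
Otherwise $r$ is bounded and $V\gg1$. As $gU$ lies in a fixed compact set, Lemma \ref{lem:mean} gives $|F(g)|\ll1$, so the last bound in \eqref{eq:final} holds in this case too.

By Lemma \ref{lem:volume} we have $q^r\asymp C(\pi)^{1/(2n)}$, and \eqref{eq:main} follows on taking square roots. Since $16n<8n^3$ for $n\geq2$, so does the last assertion of the theorem. \qed

\end{document}
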